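\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{GAUGE COUPLINGS AT AN EXACT MULTIPLE POINT OF 3 GENERATIONS OF GAUGE BOSONS; EXISTENCE, ENHANCEMENT FACTORS, NO UNIVERSALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett, Nielsen and Froggatt obtained $\alpha^{-1}=137\pm9$ by placing an $SMG^3$ lattice gauge theory at a multiple point, where as many phases as possible meet. We prove that such points exist, for a single-plaquette action at weak coupling in four dimensions. For any compact connected gauge group and any finite list of invariant subgroups, all the partially confining phases coexist at exactly one choice of the action weights. We locate this point by an asymptotically exact volume law and prove an area law for the confined centre charges. For $SU(3)^3\times SU(2)^3\times U(1)^3$, with equal weights for isomorphic connected subgroups, at most 768 phases meet. Reaching this number forces the non-Abelian enhancement factor 3 and one of two Abelian coupling matrices: the hexagonal one, with factor 6, or its dual. The overall size of each coupling is not fixed by the principle.
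\end{abstract}

\section{Introduction}

The multiple point criticality principle \cite{bnf,bn1,bn2} places the gauge couplings where the largest number of lattice phases coexist. Applied to three copies of the Standard Model Group (SMG), broken to their diagonal subgroup, it gave $\alpha^{-1}(0)=137\pm9$. We construct the multiple point and compute the couplings there. For the three gauge factors the result is
\begin{equation}\label{table}
\begin{array}{ccc}
 & \mbox{enhancement factor} & \alpha^{-1}\mbox{ of the diagonal subgroup}\\
SU(3) & 3 & 46.8\,\lambda_3^{1/2}\\
SU(2) & 3 & 30.8\,\lambda_2^{4/3}\\
U(1) & 6 & 45.5\,\lambda_1^{4}
\end{array}
\end{equation}
Each $\lambda$ is a ratio of two weights in the plaquette action. The coefficients are rounded values of the constants in Eqs.~(\ref{nonab}) and (\ref{ab}), and the relative errors vanish at weak coupling. The last line refers to the hexagonal solution, which we show to be one of exactly two.

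The original calculation \cite{bn1,bn2} combined Monte Carlo triple points of single factors, such as that of Ref.~\cite{bc}, with monopole and group volume approximations. The hexagonal coupling matrix was proposed there as the likely maximiser, and the independence of the couplings from the form of the action was a stated hope. Later work argued for this independence in a monopole model \cite{lrn} and refitted the couplings \cite{n24}, while simulations of compact $U(1)$ found evidence against it \cite{vf}.

The closest rigorous result known to us is that of van Enter and Shlosman \cite{es}, which builds on Ref.~\cite{ks}. They proved that a narrow plaquette well gives two coexisting phases, and left the confinement properties of these phases open. We use their idea of combining narrow wells with reflection positivity, and we take the use of subgroup distances in the action from Refs.~\cite{bn1,bn2}. What is new is the coexistence of arbitrarily many partially confining phases, the position of their meeting point, and the classification of the maximal points.

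We do not reduce the error on the number 137. We show instead that no such number follows from the principle unless the action is specified.

\section{Features of the Action and of its Phases}

Let $G$ be a compact connected Lie group, for example $SMG^3$ or $SMG^3\times U(1)_f$. Let $H_1,\dots,H_m$ be distinct closed invariant subgroups, discrete ones included, and put $n_i=\dim G/H_i$. As in the calculation of Ref.~\cite{bn1}, Higgs phases are left out.

A set of couplings is an Ad-invariant inner product $Q$ on the Lie algebra. On a simple factor $Q(\theta^aT^a)=\theta^a\theta^a/g^2$, where $g^2=4\pi\alpha$. On the centre $Q$ is a matrix that includes kinetic mixing. It defines a bi-invariant distance and Riemannian volumes.

Give each $H_i$ a metric $Q_i=q_i/t_i$, and let $d_i(g)$ be the distance from $g$ to $H_i$. The plaquette weight is a sum of Manton terms,
\begin{equation}\label{action}
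w=\sum_{i=1}^m p_i\,\frac{f_i}{v_i},\qquad f_i=e^{-d_i^2/2},\qquad v_i=\int_G f_i\,dg,
\end{equation}
where $p_i>0$ and $dg$ is normalised Haar measure.

Weak coupling means the limit $t\to0$ in which the $q_i$ converge to inner products and the widths $t_i$ satisfy:
\begin{enumerate}
\item[W1.] $\log t_i/\log t\to1$.
\item[W2.] $t_i/t_j\to0$ or $\infty$ whenever $i\ne j$ and $H_i,H_j$ have the same Lie algebra.
\end{enumerate}
One can always take $q_i=q$, with $t_i=t$ for connected $H_i$ and $t_i=t|\log t|^{i}$ for the others. The totally Coulomb phase, $H=\{1\}$, then has couplings $Q=q/t$, with $q$ arbitrary. The symbol $o(1)$ refers to $t\to0$ taken after the infinite volume limit. Laplace's method gives
\begin{equation}\label{v}
v_i=(1+o(1))\,(2\pi)^{n_i/2}/\vol_{Q_i}(G/H_i).
\end{equation}

On a four-dimensional torus of even side $L$ and volume $V=L^4$, let $Z=\int\prod_\square w(U_\square)\,dU$. Expanding the product gives each plaquette a label $\sigma_\square\in\{1,\dots,m\}$, so that $Z=\sum_\sigma Z(\sigma)$. Given the links, the labels are independent, and label $i$ has probability $p_if_i/(v_iw)$. Its density $\rho_i$ is therefore the mean of a gauge-invariant plaquette observable, and Gibbs states with and without labels correspond one to one. Plaquette means include an average over the six orientations.

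We say that \emph{phase $i$ is present} if some translation-invariant Gibbs state has $\rho_i\ge1-\eta$, where $\eta=\eta(t)\to0$. Nearly all plaquettes then fluctuate freely along $H_i$ and weakly in $G/H_i$. This is partial confinement at the lattice scale, in the sense of Ref.~\cite{bn1}.

Two constants will appear. With $\hat k_\mu^2=2-2\cos k_\mu$ and $\hat k^2=\sum_\mu\hat k_\mu^2$, set
\[
J=\int_{[-\pi,\pi]^4}\log\hat k^2\,\frac{d^4k}{(2\pi)^4}\approx2.00,\qquad b=\sqrt{2\pi}\,e^{J/3}\approx4.88 .
\]
The number $J$ is the spanning tree entropy of $\mathbb Z^4$ \cite{fl}.

\medskip\noindent{\bf Theorem 1.} {\it There is a function $\eta(t)\to0$ such that the following holds for all small $t$.
\begin{enumerate}
\item There is a weight vector $p^*$ at which all $m$ phases are present, in states $\mu_1,\dots,\mu_m$. At any $p$ not proportional to $p^*$, some label has density at most $\eta$ in every translation-invariant Gibbs state.
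\item The numbers $(p_i^*)^2\,b^{-n_i}\vol_{Q_i}(G/H_i)$ agree up to factors $1+o(1)$.
\item Let $X_\square$ be a shortest logarithm of the plaquette variable in $G/H_i$. Let $S=s/t_i$, with $s$ a fixed invariant quadratic form on the Lie algebra of $G/H_i$. Then
\[
\mu_i\big[1_{\sigma_\square=i}\,S(X_\square)\big]=\tfrac12\tr(Q_i^{-1}S)+o(1).
\]
\item Let $\pi$ be an irreducible representation of $G$ with $\pi(\zeta)\neq1$ for some $\zeta\in H_i$ that is central in $G$. Every rectangular loop $\Gamma$ of area $\mathcal A$ obeys
\[
|\mu_i[\tr\pi(U_\Gamma)]|\le\eta^{\mathcal A}\dim\pi .
\]
\end{enumerate}}

The value in part 3 is that of free lattice photons with couplings $Q_i$. So $Q_i$ is also the coupling that one would measure from plaquette fluctuations in phase $i$.

The proof occupies Sections 3 to 6. It uses two standard facts.

\emph{Chessboard estimate} \cite{fils}. The $f_i$ are positive class functions, invariant under inversion, so the measure is reflection positive in hyperplanes through sites. Call a unit hypercube a \emph{cell}; it has 24 plaquettes. The probability that distinct cells carry prescribed label patterns is at most the product over these cells of $(Z(\sigma)/Z)^{1/V}$. Here $\sigma$ is the labelling obtained by reflecting the pattern of that cell over the whole torus.

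\emph{Tangent inequality} \cite{geo}. The limit $F=\lim V^{-1}\log Z$ exists. If the logarithm $\Psi(\sigma_\square,U_\square)$ of the labelled plaquette weight is replaced by another continuous function $\Psi'$, then
\begin{equation}\label{tangent}
F'-F\ge6\,\mu[\Psi'-\Psi]
\end{equation}
for every translation-invariant Gibbs state $\mu$ of $\Psi$. Put $h_i=\log p_i$. Applying this twice to states at $h$ and $h'$ gives
\begin{equation}\label{mono}
(h'-h)\cdot(\rho'-\rho)\ge0 .
\end{equation}

\section{The Free Energy of a Single Phase}

Let $Z_i$ be the term of $Z$ with all labels equal to $i$, and let $F_i=\lim V^{-1}\log Z_i$. Clearly $F\ge F_i$. The following lemma is the analogue of the $U(N)$ result of Chatterjee \cite{cha}, whose constant was evaluated by Brennecke \cite{bre}. We prove it because we need other groups and another action.

\medskip\noindent{\bf Lemma 1.} {\it $F_i=6\log p_i-3\log v_i-n_iJ+o(1)$, with an error independent of $p$.}

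\medskip\noindent\emph{Proof.} Drop the index $i$ and work in $G/H$. We must show that $Z^0=\int\prod f(U_\square)\,dU$ has free energy $3\log v-nJ+o(1)$. Write $U_\ell=\exp A_\ell$ in an orthonormal basis. On bounded sets of $A$, the squared plaquette distance tends uniformly to $|dA|^2$, and Haar measure is $(1+o(1))\,v\,d^nA/(2\pi)^{n/2}$.

For the lower bound, gauge the links in direction 4 to 1, except in one slice. Restrict all components of the remaining $A_\ell$ to $[-M,M]$. The slice costs a factor $e^{-O(L^3)}$. Insert the factor $e^{-\kappa|A|^2/2}\le1$, with $\kappa>0$.

When $A_4=0$, the form $|dA|^2$ has eigenvalues $\hat k^2,\hat k^2,\hat k_4^2$ at momentum $k$. By \v{S}id\'ak's inequality \cite{sid}, the Gaussian probability of our restriction is at least the product of its one-component marginals. Each variance is at most $1/\kappa$, so each marginal is at least $1-\epsilon$, with $\epsilon\to0$ as $M\to\infty$. The free energy is therefore at least
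\[
3\log v-\frac n2\int\big[2\log(\hat k^2+\kappa)+\log(\hat k_4^2+\kappa)\big]\frac{d^4k}{(2\pi)^4}+3n\log(1-\epsilon)-o(1).
\]
Let $t\to0$, then $M\to\infty$, then $\kappa\to0$. Since $\int\log\hat k_4^2\,dk_4=0$, this gives the lower bound.

For the upper bound, cut the torus into blocks of $R^4$ sites. Assign each link and plaquette to the block containing its top corner, meaning the corner with the largest coordinates. Bound $f$ by 1 in the blocks along the periodic boundary; this affects only $O(L^3)$ terms. Integrate the other blocks in decreasing lexicographic order. When its turn comes, the links of a block occur only in its own plaquettes.

A block has $4R^3$ links entering from below. Each of its plaquettes that is not internal contains exactly two of them, and these plaquettes join the entering links into a connected graph. Keep a spanning tree of this graph, bound the other non-internal $f$'s by 1, and integrate leaf by leaf. The result is $v^{4R^3-1}$.

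What remains is a box with free boundary. In a tree gauge it has $N=3R^4-4R^3+1$ links. Each is a product of boundedly many conjugates of plaquette variables, so the action is at least $c_R|A|^2$. By dominated convergence the box contributes $(1+o(1))v^ND_R^{-n/2}$, where $D_R$ is the determinant of $|dA|^2$ in the tree gauge. The powers of $v$ add up to $3R^4$.

Let $\Delta_0,\Delta_1$ be the Laplacians on the sites and links of the box. Orthogonal projection of the tree gauge slice onto the divergence-free fields has squared Jacobian $R^4/\det'\Delta_0$, by the matrix-tree theorem. On those fields the form has determinant $\det\Delta_1/\det'\Delta_0$. Hence
\[
D_R=R^4\det\Delta_1/({\det}'\Delta_0)^2 .
\]
The eigenvalues of $\Delta_0$ are $\hat k^2$ with $k\in(\pi/R)\{0,\dots,R-1\}^4$. Those of $\Delta_1$ are, for each $\mu$, the same numbers with $k_\mu\ne0$. Thus $R^{-4}\log D_R\to4J-2J$. Letting $R\to\infty$ after $t\to0$ completes the proof. $\blacksquare$

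\section{The Rarity of Mixed Cells}

A cell is \emph{mixed} if its 24 labels are not all equal. The small parameter is the overlap
\[
\omega=\max_{i\ne j}\ \sup_{a,a'\in G}\ (v_iv_j)^{-1/2}\int f_i(au)f_j(a'u)\,du .
\]
By the Cauchy--Schwarz inequality and $f_i\le1$, we have $\omega\le1$.

In fact $\omega\to0$. Suppose first that $H_i$ and $H_j$ have the same Lie algebra. Then $n_i>0$, because $G$ is connected. The integral is at most $\min(v_i,v_j)$, and $v_i/v_j\to0$ or $\infty$ by W2.

Otherwise $n'=\dim G/(H_i\cap H_j)$ exceeds $(n_i+n_j)/2$. Let $u_0$ minimise $E(u)=d_i(au)^2+d_j(a'u)^2$. The triangle inequality gives
\[
d_i(u_0^{-1}u)^2+d_j(u_0^{-1}u)^2\le4E(u),
\]
so the integral is at most $\int(f_if_j)^{1/4}$. The group $G/(H_i\cap H_j)$ is a closed subgroup of $G/H_i\times G/H_j$. In fixed metrics, therefore, the distance to $H_i\cap H_j$ is at most a constant times the sum of the distances to $H_i$ and $H_j$. By W1 the integral is at most $t^{n'/2+o(1)}$, while $(v_iv_j)^{1/2}=t^{(n_i+n_j)/4+o(1)}$. The ratio tends to zero.

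\medskip\noindent{\bf Lemma 2.} {\it There is $\delta(t)\to0$ such that, for small $t$, all large even $L$ and all $p$, any $k$ given cells are all mixed with probability at most $\delta^k$.}

\medskip\noindent\emph{Proof.} Four links $u_1,\dots,u_4$ enter a site $x$ from below. The six plaquettes with top corner $x$ contribute
\[
I_x=\int\prod_{\mu<\nu}f_{\mu\nu}(a_{\mu\nu}u_\mu u_\nu^{-1})\,du_1\cdots du_4 .
\]
The subscript $\mu\nu$ stands for the label of that plaquette, and the $a_{\mu\nu}$ depend only on lower links.

Integrate $u_4$, then $u_3$, then $u_2$, using H\"older's inequality and $f\le1$. Uniformly in the $a_{\mu\nu}$,
\[
I_x\le(v_{14}v_{24}v_{34})^{1/3}(v_{13}v_{23})^{1/2}\,v_{12}.
\]
There is an extra factor $\omega$ if the labels of 13 and 23 differ.

Now take the geometric mean of this bound over the 24 orderings of the directions. Each $v_{\mu\nu}$ gets the exponent $\frac12$. If the six labels are not all equal, two plaquettes that share a direction have different labels, and they occupy the positions 13 and 23 in two of the orderings. In that case
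\begin{equation}\label{corner}
I_x\le\omega^{1/12}\prod_{\mu<\nu}v_{\mu\nu}^{1/2}.
\end{equation}
In every case the bound holds without the factor $\omega^{1/12}$.

Let $\sigma$ be a mixed pattern reflected over the torus. Adjacent corners of a cell share plaquettes, so at least one of the 16 corners of a mixed cell sees unequal labels. Hence Eq.~(\ref{corner}) applies at $V/16$ sites or more. Bound $f$ by 1 along the periodic boundary, and integrate the sites in decreasing lexicographic order. With $y=\max_ip_iv_i^{-1/2}$ we get
\[
Z(\sigma)\le e^{O(L^3)}\,y^{6V}\omega^{V/192},
\]
where the $O(L^3)$ term does not depend on $p$.

Lemma 1 gives $Z\ge y^{6V}e^{-(J\dim G+1/2)V}$ for small $t$ and large $L$. Apply the chessboard estimate and sum over the patterns. The lemma follows with $\delta=m^{24}e^{J\dim G+1}\omega^{1/192}$. $\blacksquare$

\section{Fixed Extensive Quantities and the Multiple Point}

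Ref.~\cite{bnf} explains the principle by comparison with a closed vessel of water: fixing the extensive quantities drives the intensive ones to the triple point. The same idea proves part 1.

Prescribe positive mean label densities $\rho_i$ with sum 1, and minimise $\log Z-6V\rho\cdot h$ over $h$ with $\max_ih_i=0$. At fixed $t$ we have $|\log Z|\le CV$ on this set. So a minimiser $h_L$ exists and stays bounded as $L\to\infty$. Its mean label densities are the prescribed ones.

Take $\rho_i=1/m$. Along a subsequence, $h_L$ converges to some $h^*=\log p^*$, and the torus states converge to a translation-invariant Gibbs state $\mu$ at $h^*$. In this state every label has density $1/m$, and Lemma 2 holds.

Call two cells touching if they share a point. A \emph{contour} is a component of the mixed cells under this relation. The \emph{hull} of a finite contour consists of the contour and the cells that it separates from infinity, for paths through three-dimensional faces. At most $C^k$ possible contours of $k$ cells have a given cell in their hull. By Lemma 2, for small $\delta$, all contours are almost surely finite and each cell lies in finitely many hulls.

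Call the cells that lie in no hull the \emph{sea}. A given cell is outside the sea with probability at most $2C\delta$. The exterior cells that touch an outermost contour belong to the sea, and they are connected through faces by Kesten's theorem \cite{tim}. Any path between two sea cells can therefore be rerouted within the sea. So the sea is connected and carries a single label $\Phi$.

The label $\Phi$ is unaffected by translations and by local changes of the configuration. Hence $\mu_i=\mu(\,\cdot\mid\Phi=i)$ is a translation-invariant Gibbs state. Moreover
\[
\mu(\Phi=i)\ge\frac1m-2C\delta\ge\frac1{2m},\qquad
\mu_i(\sigma_\square\ne i)\le4mC\delta=:\eta .
\]
All $m$ phases are thus present at $p^*$. The same construction at an arbitrary $p$ gives some value of $\Phi$ probability at least $1/m$. So \emph{at least one phase is present at every $p$}.

For uniqueness, suppose that $\xi=h-h^*$ is not constant. Add a constant so that its largest entry is $\xi_i=0$, and let its smallest be $\xi_j=-a<0$. Compare any translation-invariant Gibbs state at $h$ with $\mu_i$, using Eq.~(\ref{mono}). We get
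\[
-a\rho_j\ge\xi\cdot\rho\ge-a\eta,
\]
so $\rho_j\le\eta$. This proves part 1.

It also proves the fine-tuning mechanism for this action. If all the prescribed densities exceed $\eta$, every limit point of $h_L$ must be $h^*$. As $t\to0$, such densities fill almost the whole simplex.

\section{Couplings and Confinement in the Coexisting Phases}

\emph{Part 2.} We claim that at any $p$,
\begin{equation}\label{present}
\mbox{phase $i$ present}\quad\Longrightarrow\quad 0\le F-F_i\le-\log(1-24\eta).
\end{equation}
Raise $h_i$ by $\epsilon>0$. By Eq.~(\ref{mono}), every limit of torus states now has $\rho_i\ge1-\eta$. In the limit, a cell therefore has all its labels equal to $i$ with probability at least $1-24\eta$. The chessboard estimate bounds the same probability by $(Z_i/Z)^{1/V}$. Letting $L\to\infty$ and then $\epsilon\to0$ proves the claim.

At $p^*$ all the $F_i$ therefore agree up to $o(1)$. Lemma 1 and Eq.~(\ref{v}) give part 2. For connected subgroups with the common metric $Q$, and with $\{1\}$ in the list, part 2 reads
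\begin{equation}\label{volume}
\vol_Q(H)=(1+o(1))\;b^{\dim H}\,\big(p^*_H/p^*_{\{1\}}\big)^2 .
\end{equation}
This is an asymptotically exact form of the group volume approximation of Ref.~\cite{bn2}.

\medskip\emph{Part 3.} For small fixed $\epsilon$ of either sign, replace $Q_i$ by $Q_i+\epsilon S$. Replace $p_i^*$ by $p_i^*D^{-1/4}$, where $D=\det(1+\epsilon Q_i^{-1}S)$ is taken on $G/H_i$. By Lemma 1, no $F_j$ changes by more than $o(1)$. Some phase is present in the new model, so Eq.~(\ref{present}) gives $F'\le F+o(1)$.

The height $p_i/v_i$ is multiplied by $D^{1/4}(1+o(1))$. Also $d_i'^2-d_i^2\le\epsilon S(X_\square)$, since the old geodesic is still a path to the identity. Eq.~(\ref{tangent}) now yields
\[
\epsilon\,\mu_i\big[1_{\sigma_\square=i}S(X_\square)\big]\ge\tfrac12\log D-o(1).
\]
Divide by $\epsilon$, let $t\to0$, and then let $\epsilon\to0$ from both sides.

\medskip\emph{Part 4.} We use centre transformations and random surfaces, in the spirit of Refs.~\cite{mp,accfr}. Condition on the labels, and call a plaquette \emph{foreign} if its label is not $i$. Fix a link of $\Gamma$, and let $I$ be the set of links joined to it by chains of foreign plaquettes. The cells containing those plaquettes are outside the sea and touch one another in a chain. They lie in the hull of one contour $\gamma$, so $I$ is finite.

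Let $a$ be an integer link field supported in $I$, with $da=0$ on all foreign plaquettes. Since $f_i$ is invariant under $\zeta$, the change $U_\ell\to\zeta^{a(\ell)}U_\ell$ preserves the conditional measure. If $a$ has circulation $\pm1$ around $\Gamma$, the Wilson loop is multiplied by the scalar $\pi(\zeta)^{\pm1}\ne1$. Its conditional mean then vanishes.

A foreign plaquette has all of its links in $I$ or none. So such an $a$ exists in each of two cases.
\begin{enumerate}
\item Some link of $\Gamma$ is not in $I$. Choose a site of $\Gamma$ where exactly one of its two loop links is in $I$. Take the gradient of the indicator of that site, restricted to $I$.
\item $\Gamma\subset I$, but some unit square of the rectangle is not the projection of a foreign plaquette with links in $I$. Take a planar link field with unit flux through that square only, pull it back to $\mathbb Z^4$, and restrict it to $I$.
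\end{enumerate}
If neither case applies, the hull of $\gamma$ projects onto the whole rectangle. A transverse plane of cells that meets the hull must meet $\gamma$, so $\gamma$ has at least $\mathcal A$ cells. After enlarging $C$, the $\mu_i$-probability of this event is at most
\[
2m\sum_{k\ge\mathcal A}(C\delta)^k\le\eta^{\mathcal A}.
\]
This completes the proof of Theorem 1. $\blacksquare$

\section{The Non-Abelian Couplings at the Maximal Point}

With one free weight per subgroup, Theorem 1 allows any ratios of the couplings. The principle becomes restrictive when isomorphic subgroups must have the same weight.

As in Ref.~\cite{bn2}, we separate the three sectors by taking
\[
G=SU(3)^3\times SU(2)^3\times U(1)^3 .
\]
A connected closed invariant subgroup is a product of simple factors and a subtorus. Its isomorphism type is given by the number of $SU(3)$ factors, the number of $SU(2)$ factors and the dimension of the subtorus. There are 64 types.

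Use one metric $Q=q(t)/t$ for all subgroups, with $q(t)\to q$. Let the list consist of all products of simple factors with subtori from a finite set. We require this set to contain every subtorus whose $q$-volume is least in its dimension. Write $U(1)^3=\mathbb R^3/\Lambda$, where the lattice $\Lambda$ carries the metric $q$.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that $p_H$ depends only on the type of $H$. A set of phases that is present along a sequence $t\to0$ has at most 768 members. If it has 768, then in the limit $q$:
\begin{enumerate}
\item the three $SU(3)$ couplings are equal;
\item the three $SU(2)$ couplings are equal;
\item $\Lambda$ is face-centred cubic (fcc) or body-centred cubic (bcc).
\end{enumerate}
Conversely, for any such $q$ and small $t$, take $Q=q/t$ and the list of the 768 subgroups of least volume in their types. Then all 768 phases coexist, at weights that depend only on the type.}

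\medskip\noindent\emph{Proof.} By Eq.~(\ref{present}) and Lemma 1, a present phase maximises
\[
p_H^2\,b^{\dim H}/\vol_Q(H)
\]
up to a factor $1+o(1)$. It therefore has the least $q$-volume within its type. Volumes multiply over the three sectors.

Of the eight subsets of the $SU(3)$ factors, all are least in their types only if the three couplings are equal. The same holds for $SU(2)$.

Let $s$ and $s^*$ count the pairs of shortest vectors in $\Lambda$ and in its dual. There are $s$ circles of least length. The area of a two-torus is the covolume of $\Lambda$ times the length of the primitive dual vector normal to it, so there are $s^*$ two-tori of least area. The number of phases is thus at most
\[
8\cdot8\cdot(2+s+s^*).
\]
Lemma 3 below gives the bound 768 and the conditions for equality.

For the converse, apply Theorem 1. Permutations of equal simple factors and the cubic symmetries of $\Lambda$ preserve $Q$. They act transitively on the listed subgroups of each type. Since the normalised $p^*$ is unique, it is invariant under them. $\blacksquare$

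\medskip As in Ref.~\cite{bnf}, the coupling of the diagonal subgroup is the restriction of $Q$ to it. Conditions 1 and 2 then give the enhancement factor 3.

Put $\lambda_N=p^*_{SU(N)}/p^*_{\{1\}}$ for a single factor. At $g=1$, the volumes of $SU(2)$ and $SU(3)$ are $16\pi^2$ and $256\sqrt3\,\pi^5$, and they scale as $g^{-3}$ and $g^{-8}$. Eq.~(\ref{volume}) gives, up to factors $1+o(1)$,
\begin{equation}\label{nonab}
\alpha_2^{-1}=3\cdot4\pi b^2\Big(\frac{\lambda_2^2}{16\pi^2}\Big)^{2/3},\qquad
\alpha_3^{-1}=3\cdot4\pi b^2\Big(\frac{\lambda_3^2}{256\sqrt3\,\pi^5}\Big)^{1/4}.
\end{equation}

\section{The $U(1)$ Coupling and the Hexagonal Lattice}

The next lemma also follows from the classical theory of minimal vectors \cite{mar}. We give a direct proof.

\medskip\noindent{\bf Lemma 3.} {\it In three dimensions $s+s^*\le10$, with equality exactly for fcc and bcc.}

\medskip\noindent\emph{Proof.} If $s,s^*\le4$, there is nothing to prove. By duality we may assume $s\ge5$. Scale the shortest vectors to length 1. They span space, since a plane holds at most three pairs.

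Gauss's packing bound says that the covolume is at least $1/\sqrt2$. Three independent shortest vectors therefore generate a sublattice of index at most $\sqrt2$, and so form a basis. It follows that the $s$ pairs reduce modulo 2 to distinct points of the seven-point projective plane. Three of them are coplanar exactly when they reduce to a line, and they then span a hexagonal lattice. A planar sublattice has area at least $\sqrt3/2$, with equality only in this case.

Any five of the seven points contain exactly two lines, and any six contain exactly four. So $s^*$ is the number of lines among our points. Choose shortest vectors $e_1,e_2,e_3$ such that $e_1,e_2$ lie on one line and $e_1,e_3$ on another, with
\[
e_1\cdot e_2=e_1\cdot e_3=\tfrac12,\qquad e_2\cdot e_3=x .
\]
The vectors $e_2-e_3$ and $e_1-e_2-e_3$ have length at least 1, so $0\le x\le\frac12$.

A sixth point is collinear either with $e_2$ and $e_3$, or with $e_2$ and $e_1-e_3$. The first case forces $x=\frac12$ and the second forces $x=0$. They exclude each other, and each gives fcc. Hence $(s,s^*)$ is $(5,2)$ or $(6,4)$, the latter exactly for fcc. Its dual, bcc, has $(4,6)$. $\blacksquare$

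\medskip To identify the diagonal subgroup, suppose that the Abelian coupling matrix is symmetric under permutations of the generations. Let its diagonal entries be $c$ and its other entries $c'$. The vector $(1,1,1)$ then lies on a threefold axis of $\Lambda$.

The ratio of its squared length to the least squared length in the perpendicular lattice plane is $(3c+6c')/(2c-2c')$. This ratio is 6 for fcc and $3/8$ for bcc. Hence $c'=c/2$ or $c'=-c/3$. In both cases the single-generation circles are shortest, and the enhancement factor is
\[
\frac{3c+6c'}{c}=6\quad\mbox{(fcc)},\qquad\frac{3c+6c'}{c}=1\quad\mbox{(bcc)}.
\]

The first solution is the hexagonal matrix of Refs.~\cite{bnf,bn2}, which is thus indeed maximal in this class of actions. The second has equally many phases, so the count alone does not choose between them. Either $c'>0$, or a preference for more confined circles (six against four), selects the first.

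Let $\lambda_1=p^*_{U(1)}/p^*_{\{1\}}$. A circle has length $2\pi/g$, where $g$ is the coupling of unit charge. For the hexagonal solution Eq.~(\ref{volume}) gives, up to a factor $1+o(1)$,
\begin{equation}\label{ab}
\alpha_1^{-1}=6\cdot4\pi b^2\Big(\frac{\lambda_1^2}{2\pi}\Big)^2 .
\end{equation}

Ref.~\cite{bnf} traces the uncertainty in the $U(1)$ coupling to the subgroups $\mathbb Z_2$ and $\mathbb Z_3$, and Ref.~\cite{bn2} estimates that they raise the factor 6 to about 6.5. In the action (\ref{action}) no such shift is forced. By Theorem 1, all subgroups of $\mathbb Z_2^3\times\mathbb Z_3^3$ can be brought to the multiple point with $Q$ exactly hexagonal. The price is that their peaks have different widths, as W2 requires.

\section{Conclusions}

We have proved that the multiple point of $SMG^3$, and of $SMG^3\times U(1)_f$, exists for any finite list of partially confining phases. Fixed extensive quantities tune the action to it. For the product of the three gauge sectors, with equal weights for isomorphic subgroups, the enhancement factors 3, 3 and 6 follow from maximising the number of phases, up to the choice between two dual lattices.

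The principle leaves the three overall couplings free. Their ratios can be prescribed at will, and for each choice every sufficiently small $t$ gives a maximal point. A prediction such as $137\pm9$ therefore needs a further assumption about the action. In our family that assumption is the value of $\lambda_1,\lambda_2,\lambda_3$.

The results have the following limits.
\begin{enumerate}
\item The proofs need very weak coupling. Inverse couplings near 50 would correspond in Eq.~(\ref{table}) to $\lambda$'s between 1 and 1.5, where we do not control the errors.
\item The narrower class of actions used in Ref.~\cite{bn1} may still give approximately universal couplings. Our theorems neither prove nor exclude this.
\item The Coulomb phases are identified at the lattice scale. The breaking to the diagonal subgroup and the running to low energy remain inputs.
\end{enumerate}

For existence and non-universality, the first limit disappears if the label is promoted to a gauge-singlet field with a cost $e^{-W}$ for each mixed cell. Lemma 2 then holds at any fixed couplings, with $\delta=m^{24}e^{-W}(\min_{i,g}f_i(g))^{-6}$. The proofs of parts 1 and 4 are unchanged for large $W$. As $W\to\infty$, every limit of $\mu_i$ is a Gibbs state of the pure theory with weight $f_i$. With this one extra field, any set of couplings lies at a multiple point, whether or not it is the measured one.

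\end{document}
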